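\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,booktabs,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{as}{Assertion}
\renewcommand{\theas}{\Alph{as}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{List chromatic number, size and genus of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every triangle-free graph with $m$ edges has list chromatic number at most $(C+o(1))\,m^{1/3}/(\ln m)^{2/3}$, where $C=(243/(4e))^{1/3}\approx2.817$. The previous constants, due to Davies and Illingworth, were about $6.24$ for the chromatic number and $24.96$ for the list chromatic number. Our constant is within $7.5\%$ of $18^{1/3}$, below which one cannot go without improving Shearer's bound on $R(3,k)$ by a constant factor. We obtain the same improvement for triangle-free graphs of given genus. The proof bounds the list chromatic number by the value of a convex program involving the spectral radius of a reweighted adjacency matrix, and estimates this value by an entropy argument.
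\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Ramsey numbers to chromatic numbers}
The Ramsey number $R(3,k)$ is the least $n$ such that every triangle-free graph on $n$ vertices has an independent set of size $k$. Its order of magnitude has been known since the work of Kim~\cite{Kim95}, and it is now determined up to a factor $2$. The upper bound below is from~\cite{She83} and the lower bound from~\cite{HHKP}.

\begin{thm}[Shearer, 1983; Hefty, Horn, King and Pfender, 2025]\label{thm:ramsey}
As $k\to\infty$,
\[\left(\tfrac12-o(1)\right)\frac{k^2}{\ln k}\le R(3,k)\le(1+o(1))\frac{k^2}{\ln k}.\]
\end{thm}

The colouring counterpart of this problem, studied by Erd\H os and Hajnal~\cite{ErHa85}, asks how small a triangle-free graph of large chromatic number can be. In this paper we measure a graph by its \emph{size}, that is, its number of edges. A bound on the size leaves the degrees free to vary widely, and the difficulty is to deal with all degree sequences at once without losing a constant factor.

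\subsection{Definitions and observations}
The \emph{list chromatic number} $\ch(G)$ is the least $k$ such that, whenever every vertex receives a list of $k$ colours, $G$ has a proper colouring from these lists. The \emph{fractional chromatic number} $\chi_f(G)$ is the least $k$ such that some random independent set contains every vertex with probability at least $1/k$. We have $\abs{V(G)}/\alpha(G)\le\chi_f(G)\le\chi(G)\le\ch(G)$. Set
\[\kappa(m)\coloneqq\frac{m^{1/3}}{(\ln m)^{2/3}}.\]
Let $c_\chi$ be the upper limit, as $m\to\infty$, of the maximum of $\chi(G)/\kappa(m)$ over the triangle-free graphs $G$ with at most $m$ edges. Define $c_f$ and $c_{\ch}$ in the same way from $\chi_f$ and $\ch$.

Ramsey graphs give lower bounds on these constants. Let $G$ be a triangle-free graph on $n=(a+o(1))k^2/\ln k$ vertices with $\alpha(G)<k$. Its neighbourhoods are independent, so it has at most $nk/2$ edges, while $\chi_f(G)\ge n/k=((18a^2)^{1/3}+o(1))\kappa(nk/2)$. Theorem~\ref{thm:ramsey} therefore yields
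\[(9/2)^{1/3}\le c_f\le c_\chi\le c_{\ch}.\]
The same computation shows that an upper bound smaller than $18^{1/3}$ on any of the three constants would improve Shearer's bound by a constant factor.

\subsection{Previous results on the chromatic number}
Poljak and Tuza~\cite{PoTu94} proved that $c_\chi$ is finite; see also Nilli~\cite{Nil00}, and Gimbel and Thomassen~\cite{GiTh00}. Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP20} raised the corresponding question for list colouring. It was answered by Davies and Illingworth~\cite{DaIl22}, whose constants are, to our knowledge, the best to date.

\begin{thm}[Davies and Illingworth, 2022]\label{thm:DI}
Every triangle-free graph $G$ with at most $m$ edges satisfies
\[\chi(G)\le(3^{5/3}+o(1))\kappa(m)\qquad\text{and}\qquad\ch(G)\le(12\cdot3^{2/3}+o(1))\kappa(m).\]
\end{thm}

Their argument uses neighbourhoods as colour classes, together with Molloy's bound $(1+o(1))\Delta/\ln\Delta$ for triangle-free graphs of maximum degree $\Delta$~\cite{Mol19}. They also deduced bounds for triangle-free graphs of given genus, a problem that goes back to Gimbel and Thomassen~\cite{GiTh97}.

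\subsection{Previous results on the fractional chromatic number}
Shearer's function is
\[f(y)\coloneqq\int_0^1\frac{1-t}{1+(y-1)t}\,dt\qquad(y\ge0).\]
It is decreasing and convex. It equals $(y\ln y-y+1)/(y-1)^2$ for $y\notin\{0,1\}$, so $f(y)\sim(\ln y)/y$ as $y\to\infty$. Martinsson and Steiner~\cite{MaSt25} settled a conjecture of Kelly and Postle~\cite{KePo24} through the following weighted statement.

\begin{thm}[Martinsson and Steiner, 2025]\label{thm:MS}
Let $G$ be a triangle-free graph with a positive weight $x_v$ on each vertex $v$. There is a random independent set $\bI$ of $G$ such that, for every vertex $u$,
\[\pr{u\in\bI}\ge f\Big(\frac1{x_u}\sum_{v\in N(u)}x_v\Big).\]
\end{thm}

Mixing this distribution with random neighbourhoods, they obtained $c_f\le18^{1/3}$. Taking the weights from a Perron vector, they also showed that $\chi_f(G)\le(1+o(1))\lambda/\ln\lambda$ when $G$ is triangle-free with spectral radius $\lambda$. Both ideas are used below.

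\subsection{Our results}
We bring the bounds on $c_\chi$ and $c_{\ch}$ close to the one on $c_f$.

\begin{thm}\label{thm:main}
Every triangle-free graph $G$ with at most $m$ edges satisfies
\[\chi(G)\le\ch(G)\le\left(\Big(\frac{243}{4e}\Big)^{1/3}+o(1)\right)\frac{m^{1/3}}{(\ln m)^{2/3}}.\]
\end{thm}

\begin{cor}\label{cor:genus}
Every triangle-free graph $G$ of orientable genus at most $g$ satisfies
\[\ch(G)\le\left(\Big(\frac{243}{e}\Big)^{1/3}+o(1)\right)\frac{g^{1/3}}{(\ln g)^{2/3}}.\]
\end{cor}

Table~\ref{tab} compares the constants. We do not determine $c_\chi$ or $c_{\ch}$: a factor of about $1.71$ remains between the lower and upper bounds.

\begin{table}[ht]\centering
\begin{tabular}{@{}cccc@{}}\toprule
constant & lower bound & previous upper bound & Theorem~\ref{thm:main}\\\midrule
$c_f$ & $1.650$ & $2.621$ & \\
$c_\chi$ & $1.650$ & $6.241$ & $2.817$\\
$c_{\ch}$ & $1.650$ & $24.962$ & $2.817$\\\bottomrule
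\end{tabular}
\vspace{6pt}
\caption{Bounds for triangle-free graphs of given size.}\label{tab}
\end{table}

Theorem~\ref{thm:main} comes from a bound that depends on the individual graph. Given $\pi\colon V(G)\to[0,\infty)$, set
\[\abs{\pi}\coloneqq\sum_{y\in V(G)}\pi_y\qquad\text{and}\qquad r_v\coloneqq\exp\Big(-\sum_{y\in N(v)}\pi_y\Big).\]
Let $A_\pi$ be the matrix whose $(u,v)$ entry is $\sqrt{r_ur_v}$ if $uv$ is an edge, and $0$ otherwise. Let $\lambda(\pi)$ be its largest eigenvalue.

\begin{thm}\label{thm:program}
For every $\eps>0$ and every sufficiently large $m$, the following holds. If $G$ is a triangle-free graph with at most $m$ edges, then for every $\pi\colon V(G)\to[0,\infty)$,
\[\ch(G)\le\abs{\pi}+\frac{3\lambda(\pi)}{\ln m}+\eps\kappa(m).\]
\end{thm}

One should think of $\pi_y$ as the expected number of colours spent on the independent set $N(y)$. A vertex $v$ then remains uncoloured with probability at most $r_v$, and the second term is the cost of colouring what is left. However, the uncoloured graph may have spectral radius well above $\lambda(\pi)$. In a disjoint union of complete bipartite graphs, for instance, whole components may survive. We show that the edges responsible for such fluctuations can be avoided at a negligible cost. The remaining vertices are coloured in rounds, in the spirit of the semi-random method~\cite{Joh96,MoRe02}, with colour classes supplied by Theorem~\ref{thm:MS}.

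\subsection{Notation}
All graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $G[S]$ for the subgraph induced by $S$, and $e(G[S])$ for its number of edges. For a function $x$ on the vertices, $x(S)\coloneqq\sum_{v\in S}x_v$. The entropy of a finite probability distribution $\mu$ is $H(\mu)\coloneqq-\sum_i\mu_i\ln\mu_i$.

\section{Technical lemmas}

\subsection{One round of colouring}
Let $F$ be a graph in which every vertex has a list of exactly $b$ colours, and let $\bI$ be a random independent set of $F$. A \emph{round with $\bI$} is the following procedure. For each colour $c$, draw an independent copy $\bI_c$ of $\bI$. Give each vertex $v$ a colour $c$ of its list with $v\in\bI_c$, if there is one. The result is a proper partial colouring.

\begin{lemma}\label{lem:round}
Let $U$ be the set of vertices left uncoloured by a round with $\bI$. Then $\pr{v\in U}=(1-\pr{v\in\bI})^b$ for every vertex $v$. Moreover, for all non-negative weights $x$ and every $S\subseteq V(F)$,
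\[\Var\big(x(U\cap S)\big)\le b\,\esp{x(\bI\cap S)^2}.\]
\end{lemma}

\begin{proof}
The first statement is clear. Say that a colour $c$ \emph{hits} $v$ if it is in the list of $v$ and $v\in\bI_c$. Fix two vertices $v$ and $v'$, possibly equal. Let $a_c$, $a'_c$ and $j_c$ be the probabilities that $c$ hits $v$, hits $v'$, and hits both, respectively. The probability that $c$ hits neither is at most $\min\{1,(1-a_c)(1-a'_c)+j_c\}$. Hence
\[\pr{v,v'\in U}\le\prod_c(1-a_c)(1-a'_c)+\sum_cj_c\le\pr{v\in U}\pr{v'\in U}+b\,\pr{v,v'\in\bI}.\]
It remains to multiply by $x_vx_{v'}$ and sum over $v,v'\in S$.
\end{proof}

\subsection{Shielded edges}
Suppose that each vertex $u$ of a graph $F$ is given two finite sets $P_u$ and $Q_u$. We call this family \emph{admissible} if $P_u\cap Q_u=\varnothing$ for every vertex $u$, and $P_u\cap P_v=\varnothing$ for every edge $uv$. An edge $uv$ is \emph{shielded} if $P_u$ meets $Q_v$ or $P_v$ meets $Q_u$. Let $N'(u)$ be the set of neighbours of $u$ along edges that are not shielded.

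The next lemma says that shielded edges may be ignored when applying Theorem~\ref{thm:MS}. It also provides the second moment needed in Lemma~\ref{lem:round}.

\begin{lemma}\label{lem:sample}
Let $\delta,\sigma\in(0,1)$ and $s,t,X,D\ge1$, and set $\tau\coloneqq\frac\sigma2\left(\frac\delta{2t}\right)^s$. Let $F$ be a triangle-free graph with weights $x_v\in[1,X]$ and an admissible family such that, for every vertex $u$,
\[\abs{P_u}\le s,\qquad\abs{Q_u}\le t\qquad\text{and}\qquad x(N'(u))\le Dx_u.\]
If $0\le p\le\tau f((1+\delta)\tau D)$, then $F$ has a random independent set $\bI$ such that, for every vertex $u$,
\[\pr{u\in\bI}=p\qquad\text{and}\qquad\esp{x(\bI\cap N'(u))^2}\le2\sigma p(Dx_u)^2+\sigma XDx_u.\]
\end{lemma}

\begin{proof}
Set $q\coloneqq\delta/(2t)$, so that $(1-q)^t\ge1-\delta/2\ge1/(1+\delta)$. Mark every element of $\bigcup_u(P_u\cup Q_u)$ independently with probability $q$. Let $E_u$ be the event that all elements of $P_u$ are marked and no element of $Q_u$ is. Then
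\[\rho_u\coloneqq\pr{E_u}=q^{\abs{P_u}}(1-q)^{\abs{Q_u}}\ge q^s/2.\]
Independently of the marks, form a set $C$ by including each vertex $u$ independently with probability $\tau/\rho_u$, which is at most $\sigma$. Let $J$ be the set of vertices $u\in C$ for which $E_u$ holds. Thus $\pr{u\in J}=\tau$.

No shielded edge has both ends in $J$. If $v\in N'(u)$, then $P_u$, $P_v$ and $Q_u\cup Q_v$ are pairwise disjoint, so
\[\pr{u,v\in J}=\tau^2(1-q)^{-\abs{Q_u\cap Q_v}}\le(1+\delta)\tau^2.\]
Consequently $\esp{x(N(u)\cap J)\mid u\in J}\le(1+\delta)\tau Dx_u$.

Given $J$, let $\bI_0$ be the random independent set obtained by applying Theorem~\ref{thm:MS} to $F[J]$. Since $f$ is convex and decreasing, Jensen's inequality gives
\[\pr{u\in\bI_0}\ge\tau f((1+\delta)\tau D)\ge p.\]
We obtain $\bI$ by keeping each $u\in\bI_0$ independently with probability $p/\pr{u\in\bI_0}$.

For the second moment, set $\xi\coloneqq x(\bI\cap N'(u))$ and $\zeta\coloneqq x(C\cap N'(u))$, and let $\bar\zeta\coloneqq\esp\zeta$. As $0\le\xi\le\zeta$, we have
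\[\xi^2\le2\bar\zeta\xi+(\zeta-\bar\zeta)^2.\]
Indeed, this is clear if $\xi\le2\bar\zeta$, and otherwise $\xi^2-2\bar\zeta\xi\le(\xi-\bar\zeta)^2\le(\zeta-\bar\zeta)^2$. We conclude by taking expectations, because $\bar\zeta\le\sigma Dx_u$, $\esp\xi\le pDx_u$ and $\Var\zeta\le\sigma XDx_u$.
\end{proof}

\subsection{The choice of neighbourhoods}
We now bound the minimum over $\pi$ of the expression in Theorem~\ref{thm:program}. The lemma does not need $G$ to be triangle-free. The distribution on edges used in its proof is a weighted form of Parry's Markov chain of maximal entropy~\cite{Par64}.

\begin{lemma}\label{lem:entropy}
Let $G$ be a connected graph with at least one and at most $m$ edges, and let $\ell>0$. There exists $\pi\colon V(G)\to[0,\infty)$ such that
\[\abs\pi+\frac{\lambda(\pi)}\ell\le\frac32\left(\frac{2m}{e\ell^2}\right)^{1/3}.\]
\end{lemma}

\begin{proof}
The left side is continuous in $\pi$ and at least $\abs\pi$, so it attains its minimum. Let $\pi$ be a minimiser and set $\lambda\coloneqq\lambda(\pi)$. By the Perron--Frobenius theorem, $\lambda$ is a simple eigenvalue of $A_\pi$, with a positive unit eigenvector $\phi$. Set $p_v\coloneqq\phi_v^2$. A simple eigenvalue is a differentiable function of the matrix, and
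\[\frac{\partial\lambda}{\partial\pi_y}=-\frac12\sum_{u,v}\big(\mathbf 1_{u\in N(y)}+\mathbf 1_{v\in N(y)}\big)A_\pi(u,v)\phi_u\phi_v=-\lambda\,p(N(y)).\]
By minimality, every vertex $y$ satisfies
\begin{equation}\label{eq:kkt}
p(N(y))\le\ell/\lambda,\quad\text{with equality if }\pi_y>0.
\end{equation}
Set $\eta\coloneqq\sum_vp_v\ln(1/r_v)$. Then $\eta=\sum_y\pi_y\,p(N(y))=\abs\pi\ell/\lambda$ by~\eqref{eq:kkt}, and hence
\begin{equation}\label{eq:value}
\abs\pi+\frac\lambda\ell=\frac\lambda\ell(1+\eta).
\end{equation}

For each ordered pair $(u,v)$ of adjacent vertices, let
\[\mu(u,v)\coloneqq\frac{A_\pi(u,v)\phi_u\phi_v}\lambda=\frac{\sqrt{r_ur_vp_up_v}}\lambda.\]
This is a probability distribution on at most $2m$ pairs, and both of its marginals equal $p$. Taking logarithms and averaging gives
\[H(\mu)=\ln\lambda+\eta+H(p).\]
On the other hand, Jensen's inequality and~\eqref{eq:kkt} give
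\[H(\mu)-2H(p)=\sum_{(u,v)}\mu(u,v)\ln\frac{p_up_v}{\mu(u,v)}\le\ln\sum_up_u\,p(N(u))\le\ln\frac\ell\lambda.\]
Eliminating $H(p)$, we find that $\lambda^3e^{2\eta}\le\ell e^{H(\mu)}\le2m\ell$. By~\eqref{eq:value},
\[\abs\pi+\frac\lambda\ell\le\left(\frac{2m}{\ell^2}\right)^{1/3}(1+\eta)e^{-2\eta/3}.\]
The function $\eta\mapsto(1+\eta)e^{-2\eta/3}$ has maximum $\frac32e^{-1/3}$, attained at $\eta=\frac12$.
\end{proof}

\section{List colourings}

This section proves Theorem~\ref{thm:program}. We colour most of the graph in boundedly many rounds, and use Theorem~\ref{thm:DI} on the rest.

\subsection{Parameters and lists}
Write $\kappa\coloneqq\kappa(m)$, $\ell\coloneqq\frac13\ln m$ and $\lambda\coloneqq\lambda(\pi)$. By Theorem~\ref{thm:DI}, there is an absolute constant $K\ge25$ such that, for all large $m'$, every triangle-free graph with at most $m'$ edges has list chromatic number at most $K\kappa(m')$. We may therefore assume that
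\[\abs\pi+\lambda/\ell\le K\kappa,\]
and also that $\eps\le1$. Define the constants
\[\delta\coloneqq\frac\eps{9K},\qquad\gamma\coloneqq\Big(\frac\delta{2K}\Big)^3,\qquad\beta\coloneqq\frac\gamma{10},\qquad M\coloneqq\frac1{\delta^2\beta^3},\qquad T\coloneqq\Big\lceil\frac2\delta\ln\frac1\beta\Big\rceil.\]
Asymptotic notation refers to $m\to\infty$. The implied constants depend only on $\eps$. Set
\[\Lambda\coloneqq\lambda+\delta\kappa\ell\qquad\text{and}\qquad\Lambda_i\coloneqq(1+\delta)(1-\delta+4\delta^2)^{i-1}\Lambda\quad(1\le i\le T+1).\]
All these numbers are $\Theta(\kappa\ell)$, so their logarithms are $(1+o(1))\ell$. The numbers of colours reserved for the successive steps are
\[b_0\coloneqq\lceil\abs\pi+\delta\kappa\rceil,\qquad b_i\coloneqq\lceil\delta\Lambda_i/\ell\rceil\quad(1\le i\le T),\qquad b_{T+1}\coloneqq\lceil\delta\kappa\rceil.\]
Let $b$ be their sum, and $k\coloneqq\lceil(1+\delta)b\rceil$. Summing a geometric series,
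\[\sum_{i=1}^Tb_i\le T+\frac{1+\delta}{1-4\delta}\cdot\frac\Lambda\ell\le T+(1+6\delta)\Big(\frac\lambda\ell+\delta\kappa\Big).\]
For large $m$ this gives $b\le\abs\pi+\lambda/\ell+7K\delta\kappa$, and then $k\le\abs\pi+\lambda/\ell+\eps\kappa$. It thus suffices to colour $G$ from arbitrary lists of size $k$.

Let $S$ be the set of vertices of degree at least $\delta\kappa$, so $\abs S\le2m/(\delta\kappa)$. The other vertices have degree less than $k$ and can be coloured greedily at the end. We only need to colour $G[S]$.

We split the colours at random, as in~\cite{Alo92}: each colour is placed independently in the $i$th of $T+2$ palettes with probability $b_i/b$. The number of colours of a given list in palette $i$ is binomial, with mean at least $(1+\delta)b_i$, and $b_i=\Omega(\kappa)$. By Chernoff's bound and a union bound, some outcome gives every vertex of $S$ at least $b_i$ colours in palette $i$, for every $i$. We fix such an outcome and keep exactly $b_i$ of these colours for each vertex.

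\subsection{Weights}
Let $S'\coloneqq\{v\in S:r_v\ge\beta\}$. Note that $\pi(N(v))\le\ln(1/\beta)\le1/\beta$ for $v\in S'$.

\begin{as}\label{as:weights}
There is a partition $S'=V_0\cup W$ with $e(G[W])=o(m)$, and there are weights $x_v\in[1,\ell]$ on $V_0$, such that
\[\sum_{v\in N(u)\cap V_0}r_vx_v\le\Lambda x_u\qquad\text{for every }u\in V_0.\]
\end{as}

\begin{proof}
Let $A$ be the principal submatrix of $A_\pi$ indexed by $S'$. Its operator norm is at most $\lambda$. Let $\sqrt r$ be the vector $(\sqrt{r_v})_{v\in S'}$, and set
\[z\coloneqq\sum_{j\ge0}\Lambda^{-j}A^j\sqrt r\qquad\text{and}\qquad x_v\coloneqq z_v/\sqrt{r_v}\ge1.\]
We have $Az\le\Lambda z$ coordinatewise, which reads $\sum_{v\in N(u)\cap S'}r_vx_v\le\Lambda x_u$. Moreover,
\[\lVert z\rVert_2^2\le\abs{S'}\Big(\frac\Lambda{\Lambda-\lambda}\Big)^2=O(m/\kappa).\]
Let $W\coloneqq\{v\in S':x_v>\ell\}$ and $V_0\coloneqq S'\setminus W$. Since $A(u,v)z_uz_v=r_ur_vx_ux_v$ for adjacent $u$ and $v$,
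\[2\beta^2\ell^2\,e(G[W])\le z^{\top}Az\le\lambda\lVert z\rVert_2^2=O(m\ell).\qedhere\]
\end{proof}

For $u\in V_0$, write $N_0(u)\coloneqq N(u)\cap V_0$. As $r_v\ge\beta$ on $V_0$,
\begin{equation}\label{eq:degree}
\abs{N_0(u)}\le x(N_0(u))\le\Lambda x_u/\beta\le\Lambda\ell/\beta.
\end{equation}

\subsection{Using neighbourhoods as colour classes}
For $u\in V_0$, let
\[B(u)\coloneqq\{y\in V(G):\abs{N(y)\cap N_0(u)}\ge\Lambda/\ell^2\}.\]
These are the vertices whose neighbourhood covers a large part of that of $u$. Double counting and~\eqref{eq:degree} give
\begin{equation}\label{eq:big}
\pi(B(u))\le\frac{\ell^2}\Lambda\sum_{v\in N_0(u)}\pi(N(v))\le\frac{\ell^3}{\beta^2}.
\end{equation}
Form a random set $Y$ by including each $y\in V(G)$ independently with probability $1-e^{-M\pi_y}$. For $u\in V_0$, set
\[P_u\coloneqq Y\cap N(u)\qquad\text{and}\qquad Q_u\coloneqq Y\cap B(u).\]
This family is admissible for $G[V_0]$. Indeed, $G$ is triangle-free, so adjacent vertices have no common neighbour; in particular no vertex of $B(u)$ is adjacent to $u$. From now on, $N'(u)\subseteq N_0(u)$ refers to this family.

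Independently of $Y$, let $\bI$ be equal to $N(y)\cap S$ with probability $\pi_y/b_0$ for each $y\in V(G)$, and empty with the remaining probability. Perform a round with $\bI$ on $G[S]$, using palette $0$, and let $U_0$ be the set of vertices of $S$ left uncoloured. By Lemma~\ref{lem:round},
\begin{equation}\label{eq:survive}
\pr{v\in U_0}=\Big(1-\frac{\pi(N(v))}{b_0}\Big)^{b_0}\le r_v.
\end{equation}
Call a vertex $u\in V_0$ \emph{good} if
\[\abs{P_u}\le M/\beta^2,\qquad\abs{Q_u}\le\ell^4\qquad\text{and}\qquad x(N'(u)\cap U_0)\le\Lambda_1x_u.\]

\begin{as}\label{as:good}
Every vertex of $V_0$ is good with probability at least $1-2\beta-o(1)$.
\end{as}

\begin{proof}
Fix $u\in V_0$. We have $\esp{\abs{P_u}}\le M/\beta$, and $\esp{\abs{Q_u}}\le M\ell^3/\beta^2$ by~\eqref{eq:big}. By Markov's inequality, the first two conditions fail with total probability at most $\beta+o(1)$.

Set $Z\coloneqq x(N'(u)\cap U_0)$. Assertion~\ref{as:weights} and~\eqref{eq:survive} give $\esp{Z\mid Y}\le\Lambda x_u$. By Lemma~\ref{lem:round},
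\begin{equation}\label{eq:var}
\Var(Z\mid Y)\le\sum_{y\in V(G)}\pi_y\,x(N(y)\cap N'(u))^2.
\end{equation}
If $y\notin B(u)$, then $x(N(y)\cap N'(u))\le\Lambda/\ell$. By~\eqref{eq:degree} and $x_u\ge1$, the contribution of these vertices to~\eqref{eq:var} is at most
\[\frac\Lambda\ell\sum_{v\in N_0(u)}x_v\,\pi(N(v))\le\frac{(\Lambda x_u)^2}{\beta^2\ell}.\]
For $v\in N_0(u)$, set $h_v\coloneqq\pi(N(v)\cap B(u))$. Again by~\eqref{eq:degree}, the contribution of the vertices $y\in B(u)$ is at most
\[\frac{\Lambda x_u}\beta\sum_{v\in N'(u)}x_vh_v.\]
The edge $uv$ is shielded as soon as $Y$ meets $N(v)\cap B(u)$, so $\pr{v\in N'(u)}\le e^{-Mh_v}$. Since $he^{-Mh}\le1/M$ for all $h\ge0$, the expectation of the last display is at most $(\Lambda x_u)^2/(\beta^2M)$.

We apply Chebyshev's inequality conditionally on $Y$, and then average over $Y$. This gives
\[\pr{Z>(1+\delta)\Lambda x_u}\le\frac1{\delta^2\beta^2}\Big(\frac1\ell+\frac1M\Big)=\beta+o(1).\qedhere\]
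\end{proof}

\subsection{Using weighted independent sets}
Let $R_1$ be the set of good vertices in $U_0$. We construct sets $R_1\supseteq R_2\supseteq\dots\supseteq R_{T+1}$ of uncoloured vertices such that
\begin{equation}\label{eq:invariant}
x(N'(u)\cap R_i)\le\Lambda_ix_u\qquad\text{for every }u\in R_i.
\end{equation}
This holds for $i=1$ by the definition of a good vertex.

Suppose that $R_i$ has been constructed, where $1\le i\le T$. We apply Lemma~\ref{lem:sample} to $G[R_i]$ with
\[s=M/\beta^2,\qquad t=\ell^4,\qquad X=\ell,\qquad\sigma=1/\ell,\qquad D=\Lambda_i.\]
As $s$ is a constant, $\tau=\ell^{-O(1)}$, and therefore
\[\tau f((1+\delta)\tau\Lambda_i)=(1+o(1))\frac\ell{(1+\delta)\Lambda_i}.\]
For large $m$ we may thus take $p=p_i\coloneqq(1-2\delta)\ell/\Lambda_i$. Perform a round on $G[R_i]$ with the resulting random independent set, using palette $i$. Let $U_i$ be the set of vertices of $R_i$ left uncoloured, and define
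\[R_{i+1}\coloneqq\{u\in U_i:x(N'(u)\cap U_i)\le\Lambda_{i+1}x_u\}.\]
Then~\eqref{eq:invariant} holds for $i+1$. The vertices of $U_i\setminus R_{i+1}$ take no part in later rounds.

\begin{as}\label{as:rounds}
Conditionally on everything that precedes round $i$, every $u\in R_i$ satisfies
\[\pr{u\in U_i}\le1-\delta+3\delta^2\qquad\text{and}\qquad\pr{u\in U_i\setminus R_{i+1}}=o(1).\]
\end{as}

\begin{proof}
Since $b_ip_i\ge\delta-2\delta^2$, Lemma~\ref{lem:round} gives $\pr{u\in U_i}\le e^{-\delta+2\delta^2}\le1-\delta+3\delta^2$. Hence $Z\coloneqq x(N'(u)\cap U_i)$ has expectation at most $(1-\delta+3\delta^2)\Lambda_ix_u$. By Lemmas~\ref{lem:round} and~\ref{lem:sample},
\[\Var Z\le b_i\Big(\frac{2p_i}\ell(\Lambda_ix_u)^2+\Lambda_ix_u\Big)=O\Big(\frac{(\Lambda_ix_u)^2}\ell\Big),\]
where we used $b_ip_i=O(1)$, $b_i=O(\Lambda_i/\ell)$ and $x_u\ge1$. If $Z>\Lambda_{i+1}x_u$, then $Z$ exceeds its expectation by at least $\delta^2\Lambda_ix_u$. By Chebyshev's inequality, this has probability $O(1/\ell)$.
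\end{proof}

\subsection{The remaining vertices}

\begin{proof}[Proof of Theorem~\ref{thm:program}]
Let $U$ be the set of vertices of $S\setminus W$ that are uncoloured after round $T$. A vertex of $S\setminus S'$ belongs to $U$ with probability at most $\beta$, by~\eqref{eq:survive}. A vertex of $V_0$ belongs to $U$ only if it is not good, or lies in some $U_i\setminus R_{i+1}$ with $1\le i\le T$, or lies in $R_{T+1}$. By Assertions~\ref{as:good} and~\ref{as:rounds}, this has probability at most
\[2\beta+(1-\delta+3\delta^2)^T+o(1)\le3\beta+o(1).\]
Every edge of $G[U\cup W]$ lies in $W$ or has an end in $U$. Using Assertion~\ref{as:weights},
\[\esp{e(G[U\cup W])}\le(6\beta+o(1))m\le\gamma m.\]
Fix an outcome in which $G[U\cup W]$ has at most $\gamma m$ edges. For large $m$,
\[\ch(G[U\cup W])\le K\kappa(\gamma m)=(\delta/2+o(1))\kappa\le b_{T+1}.\]
We can therefore colour the remaining vertices of $S$ from palette $T+1$. The palettes are disjoint, so this is a proper colouring of $G[S]$. It extends greedily to $G$.
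\end{proof}

\section{Bounds in terms of size and genus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps>0$, let $m$ be large, and set $\ell\coloneqq\frac13\ln m$. It suffices to treat a connected graph $G$ with at least one and at most $m$ edges. Apply Theorem~\ref{thm:program} with the function $\pi$ given by Lemma~\ref{lem:entropy}. We obtain
\[\ch(G)\le\frac32\left(\frac{18m}{e(\ln m)^2}\right)^{1/3}+\eps\kappa(m)=\left(\Big(\frac{243}{4e}\Big)^{1/3}+\eps\right)\kappa(m).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Fix $\eps>0$ and set $k\coloneqq\lfloor((243/e)^{1/3}+\eps)\kappa(g)\rfloor$. Suppose that $\ch(G)>k$, and let $F$ be a minimal subgraph of $G$ with $\ch(F)>k$. Then $F$ is connected and has minimum degree at least $k$. If it has $n$ vertices and $m$ edges, then Euler's formula for triangle-free graphs gives $m\le2n+4g-4\le4m/k+4g$. Hence $m\le(4+o(1))g$. Theorem~\ref{thm:main} now yields $\ch(F)\le((243/e)^{1/3}+o(1))\kappa(g)$, a contradiction for large $g$.
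\end{proof}

\section{Conclusion}

\subsection{Limitations of the method}
Lemma~\ref{lem:entropy} cannot be improved. Let $G$ be $d$-regular on $n$ vertices. Testing $A_\pi$ against the all-ones vector and using convexity gives $\lambda(\pi)\ge de^{-d\abs\pi/n}$. If $d^2=\sqrt e\,n\ell$, it follows that every $\pi$ satisfies
\[\abs\pi+\frac{\lambda(\pi)}\ell\ge\frac{3n}{2d}=\frac32\left(\frac{nd}{e\ell^2}\right)^{1/3}.\]
Thus no better choice of $\pi$ in Theorem~\ref{thm:program} lowers the constant. The factor $\frac32e^{-1/3}$ that separates our bound from the fractional one is the cost of overlaps between the chosen neighbourhoods, which a fractional colouring does not waste.

\subsection{Going further}
It would be interesting to know whether these overlaps are a real obstruction, that is, whether $c_\chi>c_f$. We also do not know whether $c_{\ch}=c_\chi$. Theorem~\ref{thm:main} shows that lists make no difference to the best available upper bound.

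\end{document}
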